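\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The harmonicity problem on periodic oscillations of the Goodwin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use invariant cones of rank two to solve the harmonicity problem of Yamada, Kabata, Fukasaku and Ito. On every periodic orbit of the Goodwin model with equal degradation rates, each of the three concentrations, plotted against its time derivative, traces a curve without inflection points. For the repressor we prove this for arbitrary rates and arbitrary sigmoidal feedback.
\end{abstract}

\section{Introduction}

This paper concerns the waveform of the periodic solutions of the Goodwin model \cite{Goo}
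\begin{equation}\label{G}
x'=f(z)-a_1x,\qquad y'=x-a_2y,\qquad z'=y-a_3z,
\end{equation}
where $a_1,a_2,a_3>0$, and $f\in C^2(0,\infty)$ satisfies $f>0$ and $f'<0$. The classical choice is the Hill function $f(z)=\alpha/(1+z^n)$. Its equilibrium can be unstable only if $n>8$ \cite{Gri}, and instability forces a periodic orbit to exist \cite{HTW}.

Yamada, Kabata, Fukasaku and Ito \cite{YKFI} call an oscillation $g$ \emph{harmonic} if the plane curve $(g,g')$ has no inflection point (see Definition \ref{def}). They found this property in circadian recordings. For (\ref{G}) with equal rates and Hill feedback, they observed it numerically for all three variables at one parameter value, and for $x$ throughout a large parameter region. The \emph{harmonicity problem} asks whether it holds for all parameter values, as these computations suggest. The only analytical evidence in \cite{YKFI} concerns the variable $z$ in the piecewise linear limit $n=\infty$, and it depends on a numerical location of the cycle. The closest general theorem is due to Mallet-Paret and Smith \cite{MPS}. It shows that the three plane curves are simple, but gives no information on their curvature.

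We answer the problem affirmatively for $x$, $y$ and $z$, for all $\alpha>0$ and all $n\ge2$. For $z$ we prove more: either the rates may be arbitrary, provided that $f$ is sigmoidal, or $f$ may be arbitrary, provided that the rates are equal. As a corollary, in the oscillatory range of the model of \cite{YKFI}, all three variables are eventually harmonic for an open and dense set of initial points.

Section 2 fixes the notation. Section 3 collects identities and bounds for periodic solutions, and Section 4 treats the two invariant cones. The main theorem is stated and proved in Section 5.

\section{Preliminary}

\subsection{Harmonic oscillations and cones of rank two}

For a function $g$ of class $C^3$, put
$$\Omega_g=(g'')^2-g'g'''.$$
The curvature of the curve $(g,g')$ is $-\Omega_g/\big((g')^2+(g'')^2\big)^{3/2}$.

\begin{definition}\label{def}{\rm
The function $g$ is \emph{harmonic} on an interval if $\Omega_g>0$ there. It is \emph{eventually harmonic} if it is harmonic on some interval $[T,\infty)$.}
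\end{definition}

The curve $(g,g')$ of a harmonic $g$ is regular and its curvature never vanishes, so $g$ is harmonic in the sense of \cite{YKFI}.

A closed set $\mathcal C\subset\mathbb R^3$ is a \emph{cone of rank two}, or a $2$-cone, if $\mathbb R\cdot\mathcal C\subset\mathcal C$ and the largest dimension of a linear subspace in $\mathcal C$ is two (see \cite{San}). Two points are \emph{unordered} if their difference is not in $\mathcal C$. Let
$$K=\{v:\ v_1\ge0,\ v_2\le0,\ v_3\ge0\},\qquad Q(v)=v_2^2-2v_1v_3 .$$
We use two $2$-cones: the closure of $\mathbb R^3\setminus(K\cup-K)$, and the set $\{Q\ge0\}$.

The next result is needed only for Corollary \ref{cor}.

\begin{lemma}[{\cite[Chapter 3, Theorem 4.2]{Smi}}]\label{PB}
Consider a competitive $C^1$ system on an open convex set $D\subset\mathbb R^3$. Suppose that it has a unique equilibrium, that this equilibrium is hyperbolic, and that its stable manifold $W^s$ is one-dimensional and tangent at the equilibrium to a vector with positive entries. If a point of $D\setminus W^s$ has a positive semiorbit with compact closure in $D$, then its $\omega$-limit set is a nontrivial periodic orbit.
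\end{lemma}

\subsection{The Goodwin model and its variational equation}

A \emph{periodic solution} always means a nonconstant periodic solution of (\ref{G}) in $(0,\infty)^3$, and $P$ denotes its minimal period. We write
$$(p,q,u)=(x',y',z'),\qquad \beta(t)=-f'(z(t))>0 .$$
The vector $(p,q,u)$ solves
\begin{equation}\label{L}
v'=A(t)v,\qquad A(t)=\begin{pmatrix}-a_1&0&-\beta(t)\\ 1&-a_2&0\\ 0&1&-a_3\end{pmatrix}.
\end{equation}
The difference of any two solutions of (\ref{G}) also solves a system of the form (\ref{L}), with another continuous function $\beta>0$.

We call $f$ \emph{sigmoidal} if, for some $z_0\in[0,\infty]$, the function $|f'|$ is nondecreasing on $(0,z_0)$ and nonincreasing on $(z_0,\infty)$.

If the three rates are equal, then rescaling $t$, $x$ and $y$ makes them equal to $1$. This multiplies $f$ by a constant and does not affect harmonicity. We refer to the following two settings.
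\begin{itemize}
\item[{\bf(E)}] $a_1=a_2=a_3=1$.
\item[{\bf(H)}] (E) holds and $f(z)=\alpha/(1+z^n)$, with real numbers $\alpha>0$ and $n\ge2$.
\end{itemize}
For a Hill function we put $\varphi=1/(1+z^n)\in(0,1)$. Then
\begin{equation}\label{hill}
-f'(z)=\frac{n\alpha\varphi(1-\varphi)}{z},\qquad \frac{f''(z)}{f'(z)}=\frac{n(2\varphi-1)-1}{z}.
\end{equation}
In particular, every Hill function is sigmoidal.

\section{Fundamental properties of periodic solutions}

In this section (E) holds and $(x,y,z)$ is a periodic solution. Integrating the three equations in turn gives
\begin{equation}\label{rep}
(x,y,z)(t)=\int_0^\infty\Big(1,\ \sigma,\ \frac{\sigma^2}{2}\Big)e^{-\sigma}f(z(t-\sigma))\,d\sigma .
\end{equation}
Under (H) it follows that $0<x,y,z<\alpha$. The period bound in the next lemma is known; see Forger \cite{For}.

\begin{lemma}\label{period}
We have $P\ge2\pi/\sqrt3$ and $\max\beta\ge8$.
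\end{lemma}

\begin{proof}
Multiply $z'''+3z''+3z'+z=f(z)$ by $z'$ and integrate over a period. This gives $\int(u')^2=3\int u^2$. Since $u$ has mean zero, Wirtinger's inequality yields $(2\pi/P)^2\le3$. Multiplying $u'''+3u''+3u'+(1+\beta)u=0$ by $u$ and integrating, we get $\int(1+\beta)u^2=3\int(u')^2=9\int u^2$.
\end{proof}

\begin{lemma}\label{ident}
Let $\gamma=\beta+p\,f''(z)/f'(z)$. Then
\begin{equation}\label{om}
\Omega_z=q^2-pu,\qquad \Omega_y=p^2+\beta qu,\qquad \Omega_x=\beta\,(pq+\gamma u^2),
\end{equation}
and
\begin{equation}\label{omy}
p\,(\Omega_y'+2\Omega_y)=q\,\Omega_x-\beta u\,\Omega_y .
\end{equation}
\end{lemma}

\begin{proof}
We have $p'=-\beta u-p$, $q'=p-q$ and $u'=q-u$. Hence
$$u''=p-2q+u,\qquad q''=-\beta u-2p+q,\qquad p''=-\beta'u-\beta q+2\beta u+p .$$
Substitution gives the first two formulas in (\ref{om}), and $\Omega_x=\beta^2u^2+\beta pq+\beta'pu$. Since $\beta'=\beta u f''(z)/f'(z)$, this is the third formula. Both sides of (\ref{omy}) are equal to $p\,(\beta\Omega_z+\beta'qu)$.
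\end{proof}

\begin{lemma}\label{gamma}
Under {\rm(H)} we have $\gamma>0$.
\end{lemma}

\begin{proof}
Put $\xi=x/\alpha\in(0,1)$ and $d=\varphi-\xi=p/\alpha$. By (\ref{hill}),
$$z\gamma/\alpha=n\xi(1-\xi)+nd^2-d .$$
This is positive if $d\le0$, so let $d>0$. If $\xi>1/2$, then $n\xi(1-\xi)>1-\xi>d$, and we are done.

Let $\xi\le1/2$. Since $z'/z=y/z-1>-1$, we have $\varphi'/\varphi=-n(1-\varphi)z'/z<n$. Hence $\varphi(t-\sigma)>e^{-n\sigma}\varphi(t)$ for $\sigma>0$, and (\ref{rep}) gives $\xi>\varphi/(n+1)$. That is, $\xi>d/n$. The function $s(1-s)$ increases on $[0,1/2]$, so $n\xi(1-\xi)>d-d^2/n\ge d-nd^2$.
\end{proof}

\section{Properties related to $2$-cones}

The first lemma is the three-dimensional case of the sign-change theory of \cite{MPS}. It holds for arbitrary rates.

\begin{lemma}\label{sign}
A nonzero solution $v$ of {\rm(\ref{L})} that is bounded on $\mathbb R$ never meets $K\cup-K$. Consequently, at every time,
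\begin{itemize}
\item[\rm(i)] $v_3=0$ implies $v_1v_2>0$, and $v_2=0$ implies $v_1v_3<0$;
\item[\rm(ii)] $v_1v_2<0$ implies $v_2v_3>0$, and $v_2v_3<0$ implies $v_1v_2>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $v(t_0)\in K$, and put $\omega(s)=(v_1,-v_2,v_3)(t_0-s)$. Then
$$\omega_1'=a_1\omega_1+\beta\omega_3,\qquad \omega_2'=\omega_1+a_2\omega_2,\qquad \omega_3'=\omega_2+a_3\omega_3 .$$
The entries of $\omega$ stay nonnegative for $s\ge0$, and their sum grows exponentially. This contradicts boundedness. The same argument applies to $-v$. A vector that violates (i) or (ii) lies in $K\cup-K$.
\end{proof}

The form $Q$ is a classical tool in the oscillation theory of third order linear equations; see Lazer \cite{Laz}.

\begin{lemma}\label{quad}
Assume {\rm(E)}, and let $v$ be a nonzero solution of {\rm(\ref{L})}. Then $e^{2t}Q(v(t))$ is strictly increasing. If $v$ is bounded on $\mathbb R$, then $Q(v(t))>0$ for all $t$.
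\end{lemma}

\begin{proof}
Differentiation gives $\big(e^{2t}Q(v)\big)'=2e^{2t}\beta v_3^2$, and $v_3$ cannot vanish on an interval. If $v$ is bounded, then $e^{2t}Q(v)\to0$ as $t\to-\infty$.
\end{proof}

\section{The harmonicity problem on periodic oscillations}

\subsection{Harmonicity of the repressor}

\begin{lemma}\label{zE}
Assume {\rm(E)}. For every periodic solution, $z$ is harmonic and $u$ has exactly two zeros in $[0,P)$.
\end{lemma}

\begin{proof}
By (\ref{om}) and Lemma \ref{quad}, $2\Omega_z=q^2+Q(p,q,u)>0$.

For $0<s<P$, apply Lemma \ref{quad} to $v(t)=(x,y,z)(t+s)-(x,y,z)(t)$. We get $Q(v)>0$, and hence $(v_2,v_3)\ne(0,0)$. Thus $(z,z')=(z,y-z)$ traces a simple closed curve as $t$ runs through one period. Its curvature does not vanish, so it is strictly convex. It therefore meets the axis $z'=0$ exactly twice.
\end{proof}

For unequal rates we replace the quadratic cone by a comparison on each interval of monotonicity of $z$.

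\begin{lemma}\label{zS}
Let the rates be arbitrary and let $f$ be sigmoidal. Then $z$ is harmonic for every periodic solution.
\end{lemma}

\begin{proof}
Replacing $x$ by $y'+a_1y$ exchanges $a_1$ and $a_2$ in (\ref{G}) and does not change $z$. So we may assume that $a_1\ge a_2$.

Let $v=(p,q,u)$, $c=v\times v'$ and $S=a_1+a_2+a_3$. Since $q=u'+a_3u$, we have $c_1=qu'-uq'=\Omega_z$. From $v''=Av'-\beta'u\,(1,0,0)$ we obtain
\begin{equation}\label{ceq}
c'=-(S+A^{T})c-\beta'u\,(0,u,-q).
\end{equation}
By Lemma \ref{sign}(i), $pq>0$ at each zero of $u$. In particular these zeros are simple, and at each of them
\begin{equation}\label{cinit}
c_1=q^2>0,\qquad -c_2=pq>0,\qquad c_3=p^2+(a_1-a_2)pq>0 .
\end{equation}

Let $t_0<t_1$ be consecutive zeros of $u$. Let $b$ solve $b'=-(S+A^T)b$ with $b(t_0)=c(t_0)$. In coordinates,
$$b_1'=-(S-a_1)b_1-b_2,\quad b_2'=-(S-a_2)b_2-b_3,\quad b_3'=-(S-a_3)b_3+\beta b_1 .$$
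This system is cooperative in the variables $(b_1,-b_2,b_3)$. So (\ref{cinit}) gives $b_1>0$ on $[t_0,\infty)$.

Since $(b\cdot v)'=-S\,b\cdot v$ and $b\cdot v=0$ at $t_0$, we have $b\cdot v\equiv0$. Therefore $b\times c=\delta v$, where $\delta=b\cdot v'$. Moreover,
$$\delta(t_0)=0,\qquad \delta'=-S\delta-\beta'ub_1 .$$
The forcing term in (\ref{ceq}) has first component zero, and $u$ has one sign on $(t_0,t_1)$. On this interval we thus get
$$\Big(\frac{c_1}{b_1}\Big)'=\frac{b_2c_1-b_1c_2}{b_1^2}=-\frac{\delta u}{b_1^2}
=\frac{|u(t)|}{b_1(t)^2}\int_{t_0}^te^{-S(t-s)}\beta'(s)\,|u(s)|\,b_1(s)\,ds .$$
Now $z$ is monotone on $[t_0,t_1]$ and $f$ is sigmoidal. Hence $\beta'$ is first nonnegative and then nonpositive, where either part may be empty. The integral, as a function of $t$, has the same property. It follows that $c_1/b_1$ attains its minimum over $[t_0,t_1]$ at an endpoint, and there it is positive by (\ref{cinit}). So $\Omega_z=c_1>0$ on $[t_0,t_1]$.
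\end{proof}

\subsection{Proof of the main theorem}

\noindent{\bf Main Theorem.} {\it Let $(x,y,z)$ be a periodic solution of {\rm(\ref{G})}.
\begin{itemize}
\item[\rm(i)] If $a_1=a_2=a_3$ and $f(z)=\alpha/(1+z^n)$ with $\alpha>0$ and $n\ge2$, then $x$, $y$ and $z$ are harmonic on $\mathbb R$.
\item[\rm(ii)] If $f$ is sigmoidal, or if $a_1=a_2=a_3$, then $z$ is harmonic on $\mathbb R$.
\end{itemize}}

The theorem also gives information on nonperiodic solutions.

\begin{cor}\label{cor}
Assume {\rm(H)} with
\begin{equation}\label{osc}
n>8,\qquad \alpha>\frac{n}{n-8}\Big(\frac{8}{n-8}\Big)^{1/n}.
\end{equation}
Then $x$, $y$ and $z$ are eventually harmonic for every initial point in $(0,\infty)^3$ outside a closed Lipschitz curve. In particular, this holds on an open and dense set of full measure.
\end{cor}

\begin{rem}{\rm
System (6) of \cite{YKFI}, with degradation rate $\lambda$, rescales to (H) with $\alpha=\lambda^{-3}$. Their oscillatory range (7) is then (\ref{osc}), so part (i) covers all of it. Part (ii) applies to their system (5), in which the rates may differ. We make no assertion about $x$ and $y$ for unequal rates. Uniqueness of the periodic orbit is neither used nor claimed.}
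\end{rem}

\begin{rem}{\rm
The statement checked semi-analytically in \cite{YKFI} can be proved in the same way as Lemma \ref{zE}. Let the rates be $1$, let $f=\alpha$ for $z<1$ and $f=0$ for $z>1$, and consider a cycle that crosses $z=1$ transversally. The function $e^{2t}Q(p,q,u)$ is constant between crossings, jumps by $2\alpha e^{2t}|u|>0$ at each crossing, and tends to $0$ as $t\to-\infty$. Hence $2\Omega_z=q^2+Q(p,q,u)>0$, also for the one-sided limits at the crossings.}
\end{rem}

The difficult variable is $x$. By (\ref{om}) and Lemma \ref{gamma}, $\Omega_x$ can be negative only where $pq<0$. The following lemma deals with these parts of the cycle.

\begin{lemma}\label{key}
Assume {\rm(H)} and let $(x,y,z)$ be a periodic solution. At any time at which $pq<0$ and $\Omega_x=0$, we have $\Omega_x'>0$.
\end{lemma}

\begin{proof}
Where $u\neq0$, define
$$\eta=-\frac pu,\qquad \rho=\frac qu,\qquad w=\frac uz,\qquad \kappa=\rho-w,\qquad \nu=\frac{\beta'}{\beta}=\big(n(2\varphi-1)-1\big)w .$$
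Then
\begin{equation}\label{ric}
\begin{gathered}
\eta'=\beta-\eta\rho,\qquad \rho'=-\eta-\rho^2=-\Omega_z/u^2,\qquad w'=(\kappa-1)w,\\
\nu'=(\kappa-1)\nu-2n^2\varphi(1-\varphi)w^2 .
\end{gathered}
\end{equation}
By (\ref{om}), $\Omega_x=\beta u^2\Theta$ with $\Theta=\beta-\eta(\rho+\nu)$. From (\ref{ric}),
$$\Theta'=-\rho\,\Theta+\eta\,(\eta+\rho^2-\nu').$$

Suppose that the lemma fails at $t=0$. By Lemma \ref{sign}(ii), $qu>0$ at this time, so $\eta>0$ and $\rho>0$. From now on, quantities without an argument are evaluated at $t=0$, unless an interval is specified. The relations $\Theta=0$ and $\Theta'\le0$ read
\begin{align}
\beta&=\eta(\rho+\nu),\label{f1}\\
(\kappa-1)\nu&\ge\eta+\rho^2+2n^2\varphi(1-\varphi)w^2 .\label{f2}
\end{align}

\medskip
\noindent\emph{Step 1: $\nu>0$.} By (\ref{f2}), $\nu\ne0$. Suppose that $\nu<0$. Then $|\nu|<\rho$ by (\ref{f1}). We claim that
$$|\nu|w\le\rho^2+2n^2\varphi(1-\varphi)w^2 .$$
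This is clear if $w\le|\nu|$. If $w>|\nu|$, the formula for $\nu$ shows that $0<2\varphi-1<1/n$. Then $2n^2\varphi(1-\varphi)>(n^2-1)/2>1$, and the claim follows again.

The left side of (\ref{f2}) equals $|\nu|(1-\rho+w)$. So the claim gives $\eta\le|\nu|(1-\rho)$. Consequently
$$\rho<1,\qquad \eta<\rho(1-\rho)\le\tfrac14,\qquad \beta<\eta\rho<\rho^2(1-\rho)\le\tfrac4{27}.$$
In particular, $f(z)-z=p+q+u=(1+\rho-\eta)u$ has the sign of $u$.

If $u>0$, then $\nu<0$ means that $n(1-\varphi)>(n-1)/2$. Hence $\beta=n(1-\varphi)f(z)/z>1/2$, a contradiction.

If $u<0$, then $\nu<0$ gives $\varphi>1/2$. As $z<\alpha$, we have $\beta>n(1-\varphi)/2$. So $n(1-\varphi)<8/27$, and $\varphi^{n+1}\ge1-(n+1)(1-\varphi)>5/9$. Also $z>f(z)=\alpha\varphi$. At every time $t$ we therefore have
$$\beta(t)\le n\alpha z(t)^{n-1}<n\alpha^n<\frac{nz^n}{\varphi^n}=\frac{n(1-\varphi)}{\varphi^{n+1}}<1 .$$
This contradicts Lemma \ref{period}. Thus $\nu>0$, and (\ref{f2}) gives $\kappa>1$.

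\medskip
\noindent\emph{Step 2: a common notation for the two signs of $u$.} Define four functions of time by
$$(F,X,Y,Z)=\begin{cases}(f(z),\,x,\,y,\,z)&\text{if }u(0)<0,\\ (\alpha-f(z),\,\alpha-x,\,\alpha-y,\,\alpha-z)&\text{if }u(0)>0.\end{cases}$$
They are positive, $F$ is a decreasing function of $Z$, and (\ref{rep}) holds for $(X,Y,Z)$ with $F$ in place of $f(z)$. At $t=0$ put
$$C=|u|,\quad \chi=\frac XC,\quad r=\frac\eta\chi,\quad \theta=\frac F\alpha,\quad m=n|w|,\quad h=\sqrt{1+\rho^2}.$$
In both cases $Z'=-C$, and
\begin{equation}\label{vals}
Y=(\chi+\rho)C,\qquad Z=(\chi+\rho+1)C,\qquad F=(\chi+\eta)C=(1+r)X .
\end{equation}
Moreover, $\beta C=F'=m(1-\theta)F$ and $\nu=m(1-2\theta)-w$. So (\ref{f1}) becomes
\begin{equation}\label{mk}
m\,(1-\theta+r\theta)=r\kappa .
\end{equation}

The Cauchy--Schwarz inequality in (\ref{rep}) gives $Y^2<2XZ$. By (\ref{vals}) this says that $\chi>h-1$. If $u<0$, then
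$$-w=\frac1{\chi+\rho+1}<\frac1{h+\rho}=h-\rho .$$
If $u>0$, the bound $-w<h-\rho$ is trivial. Hence $1<\kappa<h$. By (\ref{mk}), $m(1-2\theta)<r\kappa$, and so $\nu<rh+h-\rho$. Now (\ref{f2}) yields
\begin{equation}\label{f3}
r\chi+\rho^2<(rh+h-\rho)(h-1).
\end{equation}
Recall that $\rho^2=(h+1)(h-1)$. Then (\ref{f3}) gives the first of the inequalities
\begin{equation}\label{rchi}
\chi<h(h-1),\qquad r>\frac{1+\rho}{h-1}>1,
\end{equation}
and the second follows from (\ref{f3}) on using $\chi>h-1$. Since $r>1$, (\ref{mk}) implies
\begin{equation}\label{mb}
m\le r\kappa<rh .
\end{equation}

\medskip
\noindent\emph{Step 3: a lower bound for the past values of $F$.} Let $t_0<0$ be the last zero of $u$ before $0$. On $(t_0,0]$ we have $\kappa'=\rho'-(\kappa-1)w$, and $\rho'<0$ by (\ref{ric}) and Lemma \ref{zE}. So $\kappa$ can pass through the value $1$ only downwards. As $\kappa(0)>1$, we get $\kappa>1$ on $(t_0,0]$, and $|w|$ increases there. Therefore $F'/F\le n|w|\le m$ on this interval.

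By Lemma \ref{zE}, $Z$ attains its global maximum at $t_0$, so $F$ attains its global minimum there. It follows that
\begin{equation}\label{past}
F(-\sigma)\ge F(0)\,e^{-m\sigma}\qquad\text{for all }\sigma\ge0 .
\end{equation}

\medskip
\noindent\emph{Step 4: $\rho>4/3$.} Let $\mu=(1+r)\kappa-1$. Then $\mu\ge m$ by (\ref{mb}), so the function $F(-\sigma)-F(0)e^{-\mu\sigma}$ is nonnegative. Let $\tilde X,\tilde Y,\tilde Z$ be its integrals against $e^{-\sigma}$, $\sigma e^{-\sigma}$ and $\frac12\sigma^2e^{-\sigma}$. Then $\tilde Y^2\le2\tilde X\tilde Z$. By (\ref{rep}) and (\ref{vals}),
$$\frac{\tilde X}C=\Big(1-\frac1\kappa\Big)\chi,\qquad \frac{\tilde Y}C=\rho+\chi-\frac{\chi}{(1+r)\kappa^2}>\rho+\frac\chi2,\qquad \frac{\tilde Z}C<1+\rho+\chi .$$
Suppose that $\rho\le4/3$. Then $\kappa<h\le5/3$, and so
$$\Big(\rho+\frac\chi2\Big)^2<\frac45\,\chi\,(1+\rho+\chi),\qquad\text{whence}\qquad \rho^2<\frac45\chi+\frac{11}{20}\chi^2 .$$
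On the other hand, (\ref{rchi}) gives $\chi<h\rho^2/(h+1)\le\frac58\rho^2\le\frac56\rho$. We arrive at $\rho^2<\big(\frac12+\frac{55}{144}\big)\rho^2$, which is false.

\medskip
\noindent\emph{Step 5: the last excursion of $Z$ above its present value is short.} By Lemma \ref{zE} there is $\ell\in(0,P)$ such that $Z\ge Z(0)$ on $[-\ell,0]$ and $Z\le Z(0)$ on $[-P,-\ell]$. We claim that
\begin{equation}\label{ell}
\ell<2/\rho\qquad\text{and}\qquad \ell<5/4 .
\end{equation}

Let $\zeta(t)=e^t(Z(t)-Z(0))$. Then
$$\zeta(0)=0,\quad \zeta'(0)=-C,\quad \zeta''(0)=-(1+\rho)C,\quad \zeta'''(t)=e^t(F(t)-Z(0)).$$
Fix $\tau$ with $0<\tau\le\min\{\ell,2/\rho\}$, and put $k(\sigma)=\frac12(\tau-\sigma)^2e^{-\sigma}$. We have $\int_0^\tau k=1-\tau+\frac12\tau^2-e^{-\tau}$ and $Z(0)=X(0)+(1+\rho)C$. Taylor's formula thus gives
\begin{equation}\label{tay}
0\le\zeta(-\tau)=C\big[(1+\rho)(1-e^{-\tau})-\rho\tau\big]-\int_0^\tau k(\sigma)\big(F(-\sigma)-X(0)\big)\,d\sigma .
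\end{equation}

We show that the last integral is nonnegative. Step 4 gives $h/\rho<5/4$, so $m\tau<3r$ by (\ref{mb}). Also $\int_\sigma^\tau k\le\frac\tau3k(\sigma)$ for $0\le\sigma\le\tau$. Integration by parts yields
$$\int_0^\tau k(\sigma)(1-e^{-m\sigma})\,d\sigma=m\int_0^\tau e^{-m\sigma}\Big(\int_\sigma^\tau k\Big)d\sigma\le r\int_0^\tau k(\sigma)e^{-m\sigma}\,d\sigma .$$
That is, $\int_0^\tau k(\sigma)\big((1+r)e^{-m\sigma}-1\big)d\sigma\ge0$. Together with (\ref{past}) and $F(0)=(1+r)X(0)$, this proves the assertion. Now (\ref{tay}) implies
\begin{equation}\label{tau}
\frac{1-e^{-\tau}}{\tau}\ge\frac{\rho}{1+\rho}>\frac47 .
\end{equation}

Since $(1-e^{-\tau})/\tau<2/(2+\tau)$ for $\tau>0$, (\ref{tau}) fails at $\tau=2/\rho$. Hence $\ell<2/\rho$, and (\ref{tau}) holds at $\tau=\ell$. The left side of (\ref{tau}) decreases in $\tau$. At $\tau=5/4$ it is less than $4/7$, because $e^{5/4}=3.49\ldots<7/2$. This proves (\ref{ell}).

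\medskip
\noindent\emph{Step 6: the contradiction.} We have $F\ge F(0)$ on $[-P,-\ell]$ and on its translates by multiples of $P$, and $F>0$ elsewhere. By (\ref{rep}),
$$\frac1{1+r}=\frac{X(0)}{F(0)}\ge\frac{e^{-\ell}-e^{-P}}{1-e^{-P}},\qquad\text{that is,}\qquad r\le\frac{e^\ell-1}{1-e^{\ell-P}} .$$
By convexity and $e^{5/4}<7/2$, we have $e^\ell-1<2\ell$. By Lemma \ref{period} and (\ref{ell}),
$$P-\ell>\frac{2\pi}{\sqrt3}-\frac54>2.37>\log10 .$$
Therefore
$$r<\frac{20}9\,\ell<\frac{40}{9\rho}.$$
But $h\ge(3+4\rho)/5$ by the Cauchy--Schwarz inequality, so (\ref{rchi}) gives
$$r>\frac{(1+\rho)(1+h)}{\rho^2}\ge\frac{8+12\rho+4\rho^2}{5\rho^2}\ge\frac{12+8\sqrt2}{5\rho}>\frac{40}{9\rho}.$$
This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of the main theorem]
Part (ii) is contained in Lemmas \ref{zE} and \ref{zS}. For part (i) we may assume (H), and it remains to treat $x$ and $y$.

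Consider first a time at which $pq\ge0$. If $u\ne0$, then $\Omega_x>0$ by (\ref{om}) and Lemma \ref{gamma}. If $u=0$, then $pq>0$ by Lemma \ref{sign}(i), and again $\Omega_x>0$. Now let $I$ be a component of the open set $\{pq<0\}$. It is bounded, since $p$ vanishes in every period, and $\Omega_x>0$ at its left endpoint. At a first zero of $\Omega_x$ in $I$ we would have $\Omega_x'\le0$, contrary to Lemma \ref{key}. Hence $x$ is harmonic.

Next, $\Omega_y=p^2+\beta qu$ is positive where $qu>0$. It is also positive where $qu=0$, because $p\ne0$ there by Lemma \ref{sign}(i). Let $J$ be a component of $\{qu<0\}$. It is bounded, and $\Omega_y>0$ at its left endpoint. On $J$ we have $pq>0$ by Lemma \ref{sign}(ii). At a first zero of $\Omega_y$ in $J$, identity (\ref{omy}) would give $\Omega_y'=(q/p)\,\Omega_x>0$, which is impossible. Hence $y$ is harmonic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
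The unique equilibrium is $(z_*,z_*,z_*)$, where $z_*(1+z_*^n)=\alpha$. Condition (\ref{osc}) says that $\beta_*=-f'(z_*)=nz_*^n/(1+z_*^n)>8$. The eigenvalues at the equilibrium are
$$-1-\beta_*^{1/3}<-3\qquad\text{and}\qquad -1+\beta_*^{1/3}e^{\pm i\pi/3}.$$
The last two have positive real part, and the first has the eigenvector $(\beta_*^{2/3},-\beta_*^{1/3},1)$. In the variables $(x,-y,z)$ the system is competitive and this eigenvector has positive entries.

Since $0<f<\alpha$, every positive semiorbit is bounded. Then $f(z(t))$ is bounded away from zero, so the semiorbit has compact closure in $(0,\infty)^3$. By Lemma \ref{PB}, every solution that starts outside $W^s$ approaches a periodic orbit. The formulas (\ref{om}) hold along any solution, and they express $\Omega_x,\Omega_y,\Omega_z$ as continuous functions of the state. These functions are positive on the periodic orbit by the main theorem. So all three components are eventually harmonic.

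To control the exceptional set we show that it is unordered, an argument that Feng \cite{Fen} uses for delay equations. Let $v$ be the difference of two distinct solutions in $W^s$. Then $v(t)=O(e^{-2t})$, so $e^{2t}Q(v(t))\to0$ as $t\to\infty$. By Lemma \ref{quad}, $Q(v(0))<0$. This is the inequality $|v(0)|<|v_1(0)+v_3(0)|$. Thus $W^s$ and its closure are Lipschitz graphs over the coordinate $x+z$.
\end{proof}

\end{document}
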